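\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\Ao}{\mathring{A}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\title[Rigidity of flows with flat normal bundle]{Rigidity of mean curvature flows with flat normal bundle}
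\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which submanifolds keep a flat normal bundle under mean curvature flow. In every dimension and codimension, a real analytic submanifold with flat normal bundle is either a hypersurface of a sphere or of an affine subspace, or almost all of its inversions lose normal flatness instantaneously. We also classify the closed surfaces that keep a flat normal bundle in two situations: when the surface lies in no four-dimensional sphere or plane, and when its flow shrinks to a round point.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Flat normal bundles and mean curvature flow}
A submanifold of Euclidean space has flat normal bundle exactly when its shape operators commute. Under this assumption much of the theory of minimal hypersurfaces survives in higher codimension, as the curvature estimates and Bernstein theorems of Xin \cite{Xin05}, Smoczyk, G.~Wang and Xin \cite{SWX06} and M.-T.~Wang \cite{Wang04} show. One would therefore like to know when mean curvature flow respects the condition.

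Preservation was asserted in \cite{SWX04}, but the authors later found a gap in their argument; see \cite{Kunikawa26} for the history. Baker \cite{BakerThesis} remarked without proof that preservation fails, and the gradient term responsible for this appears in the work of Baker and Nguyen \cite{BakerNguyen17}. The first counterexamples are due to Kunikawa \cite{Kunikawa26}. He identified a tensor $\Ccal$ whose nonvanishing forces the immediate loss of normal flatness, and he constructed a torus and an entire graph in $\R^4$ with $\Ccal\neq0$. His work leaves open how common this loss is, and which submanifolds escape it. We address both questions.

Throughout, $M^m$ is connected, $m\geq2$ and $n\geq m+2$. We call an immersion $F:M^m\to\R^n$ \emph{$k$-spherical} if its image lies in a round $k$-sphere or an affine $k$-plane, and \emph{hyperspherical} if it is $(m+1)$-spherical. Closed hyperspherical submanifolds keep a flat normal bundle under the flow. Both normal flatness and the hyperspherical property are invariant under the inversions
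\[
I_c(X)=\frac{X-c}{|X-c|^2},\qquad c\in\R^n.
\]
Our first result shows that these inversions turn essentially every other submanifold with flat normal bundle into a counterexample.

\begin{theorem}\label{thm:generic}
Let $F:M^m\to\R^n$ be an immersion with flat normal bundle. Suppose that $F$ is not hyperspherical on some connected component of its set of non-umbilic points. (For real analytic $F$, this just means that $F$ is not hyperspherical.) Then there is a nonzero polynomial $P$ on $\R^n$ of degree at most four with the following property. If $c\notin F(M)$ and $P(c)\neq0$, then every smooth mean curvature flow starting from $I_c\circ F$ has non-flat normal bundle for all sufficiently small $t>0$.
\end{theorem}

Thus a closed real analytic submanifold with flat normal bundle is either hyperspherical, in which case all its M\"obius images remain normally flat, or a smooth limit of M\"obius images that lose normal flatness at once. The second alternative applies, for instance, to a product of three round spheres. Such a product is isoparametric, so its own flow stays normally flat \cite{LiuTerng09}.

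\subsection{Surfaces that keep a flat normal bundle}
For a closed immersion, we say that \emph{normal flatness is preserved} if the normal bundle is flat along the flow on some interval $[0,\varepsilon)$. It is then flat on the whole interval of existence $[0,T)$. Otherwise, the times at which it is flat have no accumulation point in $(0,T)$; see Lemma~\ref{lem:analytic}.

Besides the hyperspherical surfaces, two classes of closed surfaces preserve normal flatness. They are the surfaces of revolution about a subspace of codimension two and the products of two closed curves (Definition~\ref{def:classes}). Outside four-dimensional spheres and planes, there are no others.

\begin{theorem}\label{thm:surface}
Let $F:M^2\to\R^n$ be a closed surface with flat normal bundle which is not $4$-spherical. Then normal flatness is preserved if and only if $F$ is a surface of revolution or a product of curves. If $F$ is real analytic, these conditions are also equivalent to $\Ccal\equiv0$.
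\end{theorem}

The next result has no restriction on the codimension, and so it applies in $\R^4$. We say that a flow of closed surfaces \emph{shrinks to a round point} if, after a translation, $F_t/\sqrt{4(T-t)}$ converges smoothly as $t\to T$, up to reparametrization, to an embedding onto the unit sphere of a three-dimensional subspace. By Andrews and Baker \cite{AndrewsBaker10}, this happens whenever $|A|^2<\frac23|H|^2$ initially.

\begin{theorem}\label{thm:round}
Let $F:M^2\to\R^n$ be a closed surface with flat normal bundle whose mean curvature flow shrinks to a round point. Then normal flatness is preserved if and only if $F$ is hyperspherical or a surface of revolution.
\end{theorem}

Theorem~\ref{thm:round} detects a loss of flatness that no local criterion can see. It yields embedded spheres in $\R^4$ that lose normal flatness although $\Ccal$ and all time derivatives of the normal curvature vanish at $t=0$. Theorems~\ref{thm:surface} and~\ref{thm:round} do not cover the $4$-spherical closed surfaces whose flow does not shrink to a round point. We expect no further examples among them, but we have not proved this.

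The first two theorems rest on Kunikawa's criterion. The third uses the heat equation for the coordinate functions, which Colding and Minicozzi \cite{ColdingMinicozzi20} used to bound the codimension of ancient flows. It also uses asymptotics near the sphere of the kind developed for hypersurfaces by Sesum \cite{Sesum08} and Strehlke \cite{Strehlke20}. Our main new step is the analysis of pairs of spherical harmonics with commuting Hessians. This leaves one exceptional pair of degrees, $(4,8)$, which we exclude by means of the nonlinear terms of the flow.

Section~\ref{sec:prelim} collects the preliminary facts. Theorems~\ref{thm:generic}, \ref{thm:surface} and~\ref{thm:round} are proved in Sections~\ref{sec:generic}, \ref{sec:surface} and~\ref{sec:round}, respectively.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Kunikawa's criterion}
We write $g$ for the induced metric, $A$ for the second fundamental form, $\Ao$ for its trace-free part, $H$ for its trace, and $S^\nu$ for the shape operator of a normal vector $\nu$. The Euclidean connection is $D$, and $\nabla$ denotes all induced connections, including the normal one. A mean curvature flow is a solution of $\partial_tF=H$ which is smooth up to $t=0$. Following \cite{Kunikawa26}, we put
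\[
\Ccal(\nu,\xi):=\sum_k\big[(\nabla_{e_k}S)^\nu,(\nabla_{e_k}S)^\xi\big],
\]
where $\{e_k\}$ is an orthonormal tangent frame.

\begin{lemma}[{\cite[Theorem~2.2]{Kunikawa26}}]\label{lem:criterion}
If a time-slice $F_{t_0}$ of a mean curvature flow has flat normal bundle and $\Ccal\not\equiv0$, then the normal bundle of $F_t$ is not flat for all $t>t_0$ sufficiently close to $t_0$.
\end{lemma}

Indeed, $(\nabla_t-\Delta)S$ is a polynomial in the shape operators with scalar coefficients \cite[Section~3]{AndrewsBaker10}. At time $t_0$ it therefore commutes with them, and $\nabla_t[S^\nu,S^\xi]=-2\Ccal(\nu,\xi)$.

We also need a classical form of the reduction of codimension; compare \cite{Erbacher71}.

\begin{lemma}\label{lem:reduction}
If $\Ao$ takes values in a parallel subbundle $L$ of the normal bundle of rank $r$, then $F$ is $(m+r)$-spherical.
\end{lemma}

\begin{proof}
The component of $A$ orthogonal to $L$ is $g\otimes\eta$ for a normal field $\eta$. The Codazzi equation gives $\langle Y,Z\rangle\nabla_X\eta=\langle X,Z\rangle\nabla_Y\eta$, so $\eta$ is parallel, and $D_X\eta=-|\eta|^2X$. Hence $TM\oplus L\oplus\R\eta$ is a constant subspace of $\R^n$. If $\eta\neq0$, the point $F+\eta/|\eta|^2$ is constant as well.
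\end{proof}

\subsection{Analyticity}
Along a mean curvature flow, every function in
\[
\Gcal:=\Span\{1,F^1,\dots,F^n,|F|^2+2mt\}
\]
solves the heat equation. A time-slice is $k$-spherical if and only if $n-k$ linearly independent combinations of these generators vanish on it.

\begin{lemma}\label{lem:analytic}
Let $F:M\times[0,T)\to\R^n$ be a mean curvature flow with $M$ closed. Then $F_t$ is a real analytic submanifold for each $t>0$. Moreover, each of the following conditions holds either for all $t\in[0,T)$, or only on a set of times without accumulation points in $(0,T)$:
\begin{itemize}
\item[(1)] the normal bundle is flat;
\item[(2)] a given function in $\Gcal$ vanishes identically;
\item[(3)] a given Killing field of $\R^n$ is everywhere tangent;
\item[(4)] a given orthogonal projection of $\R^n$ maps every tangent space into itself.
\end{itemize}
\end{lemma}

\begin{proof}
Smooth solutions of analytic parabolic systems are analytic in the space variables \cite{Friedman58}. This gives the first assertion in local graph coordinates.

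For the second we use Angenent's parameter trick \cite{Angenent90}. Given $t_0\in(0,T)$, choose $t_1<t_0$ so close to $t_0$ that the flow is a normal graph over $F_{t_1}$ until slightly after $t_0$. The graph function solves a strictly parabolic system $u_t=\mathcal M(u)$ with scalar principal part, where $\mathcal M$ is analytic in $(u,\nabla u,\nabla^2u)$. The function $u^\lambda(t):=u(t_1+\lambda t)$ solves $u^\lambda_t=\lambda\mathcal M(u^\lambda)$ with zero initial value. By Schauder theory and the analytic implicit function theorem, $u^\lambda$ depends analytically on $\lambda$ near $1$ in the parabolic H\"older space. Evaluating at $t_0-t_1$, we see that $t\mapsto u(t)\in C^{2,\alpha}$ is analytic near $t_0$. Each listed condition is the vanishing of an analytic expression in $t$ and the $2$-jet of $u$. The claim follows from the identity theorem, and from continuity at $t=0$.
\end{proof}

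\subsection{Three invariant classes}
\begin{definition}\label{def:classes}
A closed surface $F:M^2\to\R^n$ is a \emph{surface of revolution} if $K\circ F$ is tangent to $F$ and not identically zero, where $K$ is the Killing field of the rotations about some affine subspace of codimension two. It is a \emph{product of curves} if its lift to the universal cover can be written as $\gamma_1(u)+\gamma_2(v)$, where $\gamma_1,\gamma_2$ are closed curves in mutually orthogonal subspaces.
\end{definition}

A closed surface is a product of curves if and only if some orthogonal projection of $\R^n$ maps every tangent plane onto a line in that plane. To see the nontrivial direction, note that such a projection splits $TM$ into two line fields with values in fixed orthogonal subspaces. Differentiating, we find that these fields are parallel and that $A$ has no mixed component. Thus the universal cover is the flat plane, and $F_{uv}=0$ there. Deck transformations preserve $F$, so they are translations whose components are periods of $\gamma_1$ and $\gamma_2$. By compactness both curves are closed.

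\begin{lemma}\label{lem:classes}
Consider a mean curvature flow with $M$ closed. If one time-slice is $k$-spherical, a surface of revolution, or a product of curves, then so is every time-slice. Hyperspherical immersions, surfaces of revolution and products of curves have flat normal bundle.
\end{lemma}

\begin{proof}
The first property passes to later times by the maximum principle applied to $\Gcal$. Tangency of $K$ does so by uniqueness and equivariance of the flow, and a product of curves evolves by curve shortening in each factor. Lemma~\ref{lem:analytic} extends these statements to earlier times. By part (2) of that lemma, if one slice lies in the axis of $K$, then all slices do.

A hyperspherical immersion has at most one non-scalar shape operator, up to multiples and scalar operators. A product has orthogonal coordinates with $F_{uv}=0$. A surface of revolution is locally $(r(u)e^{iv},z(u))\in\C\times\R^{n-2}$ away from the isolated zeros of $K\circ F$. These coordinates are orthogonal, and $F_{uv}$ is tangent. In each case the shape operators commute.
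\end{proof}

\section{Loss of normal flatness under inversions}\label{sec:generic}
\subsection{The transformation law of $\Ccal$}
Let $F$ have flat normal bundle. We regard $I_c\circ F$ as the immersion $F$ with ambient metric $e^{2\varphi}\langle\cdot,\cdot\rangle$, where $\varphi=-\log|X-c|^2$. Put
\[
v:=\nabla(\varphi\circ F)=-\frac{2(F-c)^\top}{|F-c|^2},\qquad W_XY:=\langle v,Y\rangle X-\langle X,Y\rangle v .
\]
The identification $\nu\mapsto\tilde\nu=e^{-\varphi}\nu$ preserves the normal metric and the normal connection. We have $\tilde S^{\tilde\nu}=e^{-\varphi}(S^\nu-\nu(\varphi)\,\mathrm{Id})$ and $\tilde\nabla_X=\nabla_X+\langle v,X\rangle+W_X$ on $TM$. Consequently, modulo multiples of the identity,
\[
(\tilde\nabla_X\tilde S)^{\tilde\nu}\equiv e^{-\varphi}\big((\nabla_XS)^\nu+[W_X,S^\nu]-\langle v,X\rangle S^\nu\big).
\]
The last term does not contribute to $\tilde\Ccal$, because $[S^\nu,S^\xi]\equiv0$ and $W_v=0$. Writing $W_k=W_{e_k}$, we obtain
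\begin{equation}\label{eq:conformal}
e^{4\varphi}\,\tilde\Ccal(\tilde\nu,\tilde\xi)=\Ccal(\nu,\xi)+\Ccal_1(v)+\Ccal_2(v),
\end{equation}
where
\begin{align*}
\Ccal_1(v)&=\sum_k\Big(\big[(\nabla_{e_k}S)^\nu,[W_k,S^\xi]\big]+\big[[W_k,S^\nu],(\nabla_{e_k}S)^\xi\big]\Big),\\
\Ccal_2(v)&=\sum_k\big[[W_k,S^\nu],[W_k,S^\xi]\big].
\end{align*}
These terms are linear and quadratic in $v$, respectively.

\begin{lemma}\label{lem:conformal}
Let $\Omega\subset M$ be connected, open and free of umbilic points. If $\Ccal_1$ and $\Ccal_2$ vanish on $\Omega$ for all $v,\nu,\xi$, then $F|_\Omega$ is hyperspherical.
\end{lemma}

\begin{proof}
Choose $\{e_i\}$ diagonalizing all shape operators at a point. Let $a_i$ and $b_i$ be the eigenvalues of the trace-free parts of $S^\nu$ and $S^\xi$. Then $[W_k,S^\nu]_{il}=(W_k)_{il}(a_l-a_i)$ and $(W_k)_{il}=\delta_{ki}v_l-\delta_{kl}v_i$. For distinct $i,j,l$ we have $\sum_k(W_k)_{il}(W_k)_{lj}=-v_iv_j$. Hence, for $i\neq j$,
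\begin{align*}
\Ccal_2(v)_{ij}&=v_iv_j\sum_l\big\{(a_l-a_i)(b_l-b_j)-(b_l-b_i)(a_l-a_j)\big\}\\
&=m\,v_iv_j(a_ib_j-a_jb_i).
\end{align*}
So all trace-free shape operators are proportional. Locally on $\Omega$ we can therefore write $\Ao=B\otimes\nu$, with a smooth unit normal $\nu$ and a nonzero trace-free $B$.

Take $\xi\perp\nu$, and let $w$ be the tangent vector dual to $\langle\nabla\nu,\xi\rangle$. Then $S^\xi$ is scalar, and the trace-free part of $(\nabla_{e_k}S)^\xi$ is $w_kB$. Thus $\Ccal_1(v)=[[W_w,B],B]$, that is,
\[
\Ccal_1(v)_{ij}=(w_iv_j-v_iw_j)(a_i-a_j)^2.
\]
For every $i$ there is a $j$ with $a_j\neq a_i$, and the choice $v=e_j$ gives $w_i=0$. Therefore the line bundle $\R\nu$ is parallel, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
By Lemma~\ref{lem:conformal}, there are a point $p$ and normal vectors $\nu,\xi$ at $p$ for which some entry $Q(v)$ of the right-hand side of \eqref{eq:conformal} is a nonzero polynomial in $v\in T_pM$. Its degree is at most two. As $c$ ranges over $\R^n\setminus\{F(p)\}$, the vector $v=v(c)$ ranges over all of $T_pM$. Hence
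\[
P(c):=|F(p)-c|^4\,Q(v(c))
\]
is a nonzero polynomial of degree at most four. If $c\notin F(M)$ and $P(c)\neq0$, then $I_c\circ F$ has flat normal bundle and $\tilde\Ccal\neq0$ at $p$. Lemma~\ref{lem:criterion} completes the proof. \qed

\medskip
The approximation statement following Theorem~\ref{thm:generic} is now immediate. The inversion in the sphere with center $c$ and radius $|c|$, followed by the reflection in $c^\perp$, differs from $I_c$ by a similarity. It converges to the identity smoothly on compact sets as $|c|\to\infty$.

\section{Surfaces outside four-dimensional spheres and planes}\label{sec:surface}
\subsection{The condition $\Ccal=0$ in a principal frame}
Let $F:M^2\to\R^n$ have flat normal bundle. Near a non-umbilic point, choose an orthonormal frame with $A(e_1,e_2)=0$, and write $\nabla_k=\nabla_{e_k}$ and
\[
\eta_i=A(e_i,e_i),\qquad \eta_1-\eta_2=\lambda\nu,\qquad \nabla_ke_1=\alpha_ke_2,
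\]
where $\lambda>0$ and $|\nu|=1$. Then $[e_1,e_2]=-\alpha_1e_1-\alpha_2e_2$ and
\[
(\nabla_kA)(e_i,e_i)=\nabla_k\eta_i,\qquad(\nabla_kA)(e_1,e_2)=\alpha_k\lambda\nu .
\]
The Codazzi equations become
\begin{equation}\label{eq:codazzi}
\nabla_2\eta_1=\alpha_1\lambda\nu,\qquad\nabla_1\eta_2=\alpha_2\lambda\nu .
\end{equation}
As a two-form on the normal space, the off-diagonal entry of $\Ccal$ is $\sum_k\nabla_k(\lambda\nu)\wedge\alpha_k\lambda\nu$. Hence $\Ccal=0$ is equivalent to
\begin{equation}\label{eq:C0}
\alpha_1\nabla_1\nu+\alpha_2\nabla_2\nu=0.
\end{equation}

\subsection{Analytic surfaces with $\Ccal=0$}
\begin{proposition}\label{prop:surface}
A closed real analytic surface with flat normal bundle and $\Ccal\equiv0$ is $4$-spherical, a product of curves, or a surface of revolution.
\end{proposition}

\begin{proof}
We may assume that the surface is not totally umbilic. Choose a small connected open set without umbilic points on which each of $\alpha_1$, $\alpha_2$ and $\nabla\nu$ vanishes either identically or nowhere. By analyticity it suffices to find there the vanishing functions, the projection or the tangent Killing field that characterize the three classes. If $\nabla\nu=0$, Lemma~\ref{lem:reduction} applies. So assume $\nabla\nu\neq0$.

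\smallskip
\emph{Case 1: $\alpha_1=\alpha_2=0$.} Then $e_1,e_2$ are coordinate fields and $F_{uv}=0$. Thus $F=\gamma_1(u)+\gamma_2(v)$ with $\gamma_1'(u)\perp\gamma_2'(v)$ for all $u,v$. The projection onto the span of the vectors $\gamma_1'(u)$ shows that $F$ is a product of curves.

\smallskip
\emph{Case 2: $\alpha_1\alpha_2\neq0$.} By \eqref{eq:C0}, $\nabla\nu=\omega\otimes\xi$ for a unit normal $\xi\perp\nu$ and a one-form $\omega$ with $\omega_1\omega_2\neq0$. Let $L=\Span\{\nu,\xi\}$, and let $\tau$ be the $L^\perp$-component of $\nabla\xi$. By \eqref{eq:codazzi},
\[
\nabla_1H\equiv\lambda\omega_1\xi,\qquad\nabla_2H\equiv-\lambda\omega_2\xi\pmod{\nu}.
\]
So $\nabla H$ takes values in $L$, and its $\xi$-component is the one-form $\vartheta=\lambda(\omega_1,-\omega_2)$. The $L^\perp$-components of the identities $R^\perp\nu=0$ and $R^\perp H=0$ read
\[
\omega\wedge\tau=0,\qquad\vartheta\wedge\tau=0 .
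\]
The forms $\omega$ and $\vartheta$ are independent, so $\tau=0$. Hence $L$ is parallel, and $F$ is $4$-spherical by Lemma~\ref{lem:reduction}.

\smallskip
\emph{Case 3: exactly one of $\alpha_1,\alpha_2$ vanishes.} Say $\alpha_1=0$. Then $\nabla_2\nu=\nabla_2\eta_1=0$ and $\nabla_1\nu\neq0$. Since $[e_1,e_2]=-\alpha_2e_2$ and $R^\perp=0$, we also have $\nabla_2\nabla_1\nu=\nabla_2\nabla_1\eta_1=0$. Apply $\nabla_2$ to
\[
\nabla_1\eta_1=(\alpha_2\lambda+e_1\lambda)\nu+\lambda\nabla_1\nu .
\]
The $\nabla_1\nu$-component gives $e_2\lambda=0$. Then $e_2e_1\lambda=0$, and the $\nu$-component gives $e_2\alpha_2=0$. In particular $\nabla_2\eta_2=0$.

The vector $k:=D_{e_2}e_2=-\alpha_2e_1+\eta_2$ is nonzero and satisfies
\[
D_{e_2}k=-|k|^2e_2,\qquad D_{e_1}e_2=0,\qquad D_{e_1}k=D_{[e_1,e_2]}e_2=-\alpha_2k .
\]
Therefore the plane $\Span\{e_2,k\}$ is constant. For $o:=F+k/|k|^2$ we find $D_{e_2}o=0$ and $D_{e_1}o=e_1+\alpha_2k/|k|^2$, which is orthogonal to that plane. So the projection of $o$ to the plane is a fixed point. The Killing field of the rotation of the plane about this point is a nonzero multiple of $e_2$ along $F$. Thus $F$ is a surface of revolution.
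\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}
Suppose that normal flatness is preserved. For small $t>0$, the slice $F_t$ is real analytic by Lemma~\ref{lem:analytic} and satisfies $\Ccal\equiv0$ by Lemma~\ref{lem:criterion}. So it belongs to one of the three classes of Proposition~\ref{prop:surface}. By Lemma~\ref{lem:classes}, $F_0$ belongs to the same class. That lemma also gives the converse. The last assertion follows by applying Lemma~\ref{lem:criterion} and Proposition~\ref{prop:surface} to $F_0$ itself. \qed

\section{Flows shrinking to a round point}\label{sec:round}
The ``if'' part of Theorem~\ref{thm:round} is contained in Lemma~\ref{lem:classes}. We now assume that normal flatness is preserved, so that it holds on all of $[0,T)$. By Lemma~\ref{lem:classes}, it suffices to show that the slices near $T$ are hyperspherical or surfaces of revolution.

\subsection{The flow as a graph over the sphere}
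Define $s$ by $R:=\sqrt{4(T-t)}=e^{-2s}$, so that $dt=R^2ds$. For large $s$, the surface is parametrized by
\[
R\,(\varrho\,p,\zeta)\in\R^3\times\R^{n-3},\qquad p\in\S^2,
\]
where $\varrho\to1$ and $\zeta\to0$ smoothly. In this section $\nabla$ and $\Delta$ refer to the round metric $\sigma$, and estimates as $s\to\infty$ hold in every $C^k(\S^2)$. The induced metric is $R^2\gamma$, where $\gamma=\varrho^2\sigma+d\varrho^2+|d\zeta|^2$. We set
\[
\Dcal\varphi:=\nabla^2\varphi+\varphi\sigma,\qquad\{\varphi,\psi,\chi\}:=\det(\Dcal\varphi,\Dcal\psi,\Dcal\chi),
\]
where the determinant is taken in the three-dimensional space of symmetric two-tensors. The space $\Ucal:=\{h/(R\varrho)\mid h\in\Gcal\}$ contains $p_1,p_2,p_3$ and $e^{2s}/\varrho$.

\begin{lemma}
All $u,u',u''\in\Ucal$ satisfy
\begin{equation}\label{eq:graph}
\partial_su=\gamma^{ij}(\Dcal u)_{ij},\qquad\{u,u',u''\}=0 .
\end{equation}
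\end{lemma}

\begin{proof}
We have $\Dcal p_i=0$, and at each point the $1$-jets of $p_1,p_2,p_3$ span all $1$-jets. Hence the lower order spatial terms of a second order linear operator that annihilates the $p_i$ are determined by its principal part. This shows that the heat operator of the flow, conjugated by $R\varrho$, equals $R^{-2}(\partial_s-\gamma^{ij}\Dcal_{ij})$, which is the first equation.

Next, let $e_1,e_2$ diagonalize all shape operators at a point. Then $\Hess_gh(e_1,e_2)=0$ for all $h\in\Gcal$. By the same principle, $\Hess_g(R\varrho u)(e_1,e_2)=R\varrho\,\Dcal u(e_1,e_2)$. So the tensors $\Dcal u$, $u\in\Ucal$, lie in a two-dimensional space.
\end{proof}

Let $\Ucal_0\subset\Ucal$ be spanned by $U:=(|F|^2-R^2)/(R\varrho)$ and the components of $Z:=\zeta/\varrho$. We have
\begin{equation}\label{eq:rho}
\zeta=\varrho Z,\qquad\varrho^2(1+|Z|^2)=1+\varrho\,e^{2s}U .
\end{equation}
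Thus $e^{2s}U$ and $Z$ tend to zero, and $\varrho,\zeta$ are smooth functions of them.

\subsection{Leading asymptotics}
Let $\Lambda$ be a constant diagonal matrix. Expansion in spherical harmonics shows that if $v_s-(\Delta+\Lambda)v=O(e^{-\beta s})$, then
\begin{equation}\label{eq:duhamel}
v=\sum_{\mu<\beta}e^{-\mu s}\,\Xi_\mu+O(e^{-\beta's})\quad\text{for every }\beta'<\beta,
\end{equation}
where the sum is finite and $(\Delta+\Lambda+\mu)\Xi_\mu=0$. The next lemma uses the frequency argument of Agmon and Nirenberg \cite{AgmonNirenberg67}.

\begin{lemma}\label{lem:frequency}
Let $v\not\equiv0$ be a vector-valued solution on $\S^2\times[s_0,\infty)$ of
\[
v_s=a^{ij}\nabla_i\nabla_jv+\Lambda v+b^i\nabla_iv+cv,
\]
where $a^{ij}$ is scalar and positive definite, and $a^{ij}-\sigma^{ij}$, $\partial_sa^{ij}$, $b^i$ and $c$ are $O(e^{-\delta s})$ for some $\delta>0$. Then $v=e^{-\mu s}(\Xi+O(e^{-\delta's}))$ for some $\mu\in\R$, $\delta'>0$ and $\Xi\neq0$ with $(\Delta+\Lambda+\mu)\Xi=0$.
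\end{lemma}

\begin{proof}
Choose $C_0$ so that $L:=-\nabla_i(a^{ij}\nabla_j)-\Lambda+C_0\geq1$ on $L^2(\S^2)$. Then $v_s=-Lv+C_0v+r$ with $\|r\|^2\leq Ce^{-2\delta s}\langle Lv,v\rangle$. As long as $v\neq0$, the quotient $\Ncal=\langle Lv,v\rangle/\|v\|^2$ satisfies
\[
\Ncal'=\frac{\langle(\partial_sL)v,v\rangle-2\|(L-\Ncal)v\|^2+2\langle(L-\Ncal)v,r\rangle}{\|v\|^2}\leq Ce^{-\delta s}\Ncal .
\]
Hence $\Ncal$ and $(\log\|v\|)'$ stay bounded, and $v$ does not vanish later. The supremum $\mu$ of all $\beta$ with $\|v\|=O(e^{-\beta s})$ is therefore finite. By interior parabolic estimates, $v_s-(\Delta+\Lambda)v=O(e^{-(\mu+\delta/2)s})$. We apply \eqref{eq:duhamel}. By the choice of $\mu$, the sum is nonzero and its first nonzero term has exponent $\mu$.
\end{proof}

\begin{lemma}\label{lem:leading}
For every nonzero $u\in\Ucal_0$ there is a spherical harmonic $Y\neq0$ of degree $l\geq2$ such that $e^{(l(l+1)-2)s}u=Y+O(e^{-\delta s})$ for some $\delta>0$.
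\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the harmonics of degree at most one. For a solution $w$ of the first equation in \eqref{eq:graph}, put $a=\|\Pi w\|^2$ and $b=\|w-\Pi w\|^2$. The operator $\Delta+2$ is nonnegative on the range of $\Pi$ and at most $-4$ on its complement. Since $\gamma\to\sigma$, an integration by parts gives
\[
a'\geq-\tfrac1{10}(a+b),\qquad b'\leq-7b+\tfrac1{10}a
\]
for $s\geq s_0$, with $s_0$ independent of $w$. In particular, $e^s(a-b)$ is nondecreasing.

For large $j$, subtract from $u$ a combination of $p_1,p_2,p_3$ and $e^{2s}/\varrho$ so that the difference $w_j$ satisfies $\Pi w_j=0$ at $s=j$. Then $a\leq b$ for $w_j$ on $[s_0,j]$. The coefficients of the combination tend to zero as $j\to\infty$, because $u\to0$. Hence $a\leq b$ for $u$ on $[s_0,\infty)$, and so $b'\leq-6b$.

It follows that all elements of $\Ucal_0$ are $O(e^{-3s})$. By \eqref{eq:rho} and \eqref{eq:graph}, $\gamma-\sigma$ and $\partial_s\gamma$ are $O(e^{-s})$. Lemma~\ref{lem:frequency} now applies with $\Lambda=2$, and $\mu\geq3$ forces $l\geq2$.
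\end{proof}

If $\dim\Ucal_0\leq1$, then $n-3$ independent combinations of the generators of $\Gcal$ vanish, and the flow is hyperspherical. From now on, assume $\dim\Ucal_0\geq2$. Choose a basis $\{u_a\}$ adapted to the filtration of $\Ucal_0$ by decay rate. Then
\[
k_a:=e^{(l_a(l_a+1)-2)s}u_a\longrightarrow Y_a ,
\]
where the $Y_a$ are linearly independent harmonics of degrees $l_a\geq2$. By \eqref{eq:graph},
\begin{equation}\label{eq:det}
\{1/\varrho,k_a,k_b\}=0,\qquad\text{and hence}\qquad\{1,Y_a,Y_b\}=0 .
\end{equation}

\subsection{Spherical harmonics with commuting Hessians}
Identities between polynomials on $\S^2$ extend to the complex quadric $p_1^2+p_2^2+p_3^2=1$. We use there the coordinates
\[
p_1+ip_2=\frac1y,\qquad p_1-ip_2=\frac{y^2-x^2}{y},\qquad p_3=\frac xy,
\]
in which $\sigma=(dx^2-dy^2)/y^2$ and $\Delta=y^2(\partial_x^2-\partial_y^2)$. With $\hat\varphi=y\varphi$, a direct computation gives
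\begin{align*}
\Tsf\varphi&:=y^2(\Dcal\varphi)_{xx}=\hat\varphi_y+y\hat\varphi_{xx},\\
\Psf\varphi&:=y\big((\Dcal\varphi)_{xx}+(\Dcal\varphi)_{yy}\big)=\hat\varphi_{xx}+\hat\varphi_{yy},\\
\Nsf\varphi&:=y(\Dcal\varphi)_{xy}=\hat\varphi_{xy}.
\end{align*}
Up to a common nonvanishing factor, $\{\cdot,\cdot,\cdot\}$ is the determinant formed with $(\Tsf,\Psf,\Nsf)$. The constant $1$ gives the vector $(1,0,0)$.

Solving $\Delta Y=-l(l+1)Y$ in powers of $y$, we see that a harmonic of degree $l$ has the form
\begin{equation}\label{eq:harmonic}
Y=y^{-l}\Big(\pi(x)-\frac{\pi''(x)}{2(2l-1)}\,y^2+O(y^4)\Big)
\end{equation}
and is determined by the polynomial $\pi$. We call $\pi$ the \emph{symbol} of $Y$. It is the classical binary form obtained by restricting the harmonic polynomial to the null curve $(p_1+ip_2,p_1-ip_2,p_3)=(1,-x^2,x)$. We have
\begin{equation}\label{eq:PN}
\Psf Y=y^{-l-1}\big(l(l-1)\pi+O(y^2)\big),\qquad\Nsf Y=y^{-l}\big((1-l)\pi'+O(y^2)\big).
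\end{equation}

\begin{lemma}\label{lem:pair}
Let $Y,\tilde Y$ be linearly independent real harmonics of degrees $2\leq l\leq\tilde l$ with $\{1,Y,\tilde Y\}=0$. Then $l<\tilde l$, and locally the symbols are constant multiples of $q^l$ and $q^{\tilde l}$ for one holomorphic function $q$. If $q'''\equiv0$, then $Y$ and $\tilde Y$ are zonal about a common axis. Otherwise $(l,\tilde l)=(4,8)$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Nsf Y/\Psf Y=\Nsf\tilde Y/\Psf\tilde Y$. By \eqref{eq:PN}, $\pi'/(l\pi)=\tilde\pi'/(\tilde l\tilde\pi)$. This gives $q$. It also gives $l<\tilde l$, since otherwise $Y$ and $\tilde Y$ would be proportional.

If $q'''\equiv0$, then $q$ is the restriction to the null curve of a linear form $\langle e,\cdot\rangle$ with $e\in\C^3$. Since $Y$ is real, $e$ is a multiple of a real vector. The zonal harmonics about this vector have symbols proportional to the powers of $q$. So $Y$ and $\tilde Y$ are zonal about it.

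Suppose that $q'''\not\equiv0$. Our identities are invariant under complex rotations. These act on $x$ by M\"obius transformations, and they include the substitutions $q(x)\mapsto q(x+x_0)$ and $q(x)\mapsto(1+cx)^2q(x/(1+cx))$. The latter fixes $q(0)$ and $q'''(0)$, and adds $2cq(0)$ to $q'(0)$. After multiplying $q,Y,\tilde Y$ by constants, we may thus assume that the symbols are $q^l$ and $q^{\tilde l}$, and that
\begin{equation}\label{eq:normalize}
q(0)=1,\qquad q'(0)=0,\qquad q'''(0)=6\kappa\neq0 .
\end{equation}
We say that $\varphi$ has \emph{type} $(a,E)_d$ if, near $x=0$,
\[
\varphi=y^{-d}\big(a\,q(x)^d+\varphi_1(x)y^2+O(y^4)\big),\qquad\varphi_1'(0)=-3\kappa E .
\]
In that case, the leading coefficients of $\Tsf\varphi$, $\Psf\varphi$ and $\Nsf\varphi$ at $x=0$, taken with respect to $y^{-d}$, $y^{-d-1}$ and $3\kappa y^{2-d}$, form the vector
\begin{equation}\label{eq:V}
V(\varphi)=\big((1-d)a,\ d(d-1)a,\ (d-3)E\big).
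\end{equation}
By \eqref{eq:harmonic}, $Y$ has type $(1,\frac{l}{2l-1})_l$. The hypothesis therefore implies
\[
\frac{l-3}{(l-1)(2l-1)}=\frac{\tilde l-3}{(\tilde l-1)(2\tilde l-1)} .
\]
For $l\neq\tilde l$ this is equivalent to $(l-3)(\tilde l-3)=5$, so $(l,\tilde l)=(4,8)$.
\end{proof}

The degrees $l_a$ are thus distinct, and all $Y_a$ share the same function $q$. Either they are all zonal about one axis, or $q'''\not\equiv0$ and $\Ucal_0$ is two-dimensional with degrees $4$ and $8$.

\subsection{Exclusion of the exceptional pair}
Assume the second alternative, and index $u_l,k_l,Y_l$ by the degree $l\in\{4,8\}$. Then $u_4=e^{-18s}k_4$ and $u_8=e^{-70s}k_8$. If $u_4$ occurs in the expansion of $U$ in this basis, put $\beta=16$. Otherwise it occurs in $Z$, and we put $\beta=36$. Let dots stand for terms that are $O(e^{-(\beta+\delta)s})$ with some $\delta>0$. By \eqref{eq:rho},
\[
1/\varrho=1+e^{-\beta s}\psi+\cdots,\qquad\gamma^{-1}=\sigma^{-1}+e^{-\beta s}G+\cdots,
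\]
where, for a constant $c\neq0$,
\begin{align*}
\psi&=cY_4,&G&=2cY_4\,\sigma^{-1}&&\text{if }\beta=16,\\
\psi&=cY_4^2,&G&=2c\big(Y_4^2\,\sigma^{-1}-\nabla Y_4\otimes\nabla Y_4\big)&&\text{if }\beta=36 .
\end{align*}
Write $\lambda_l=l(l+1)$. By \eqref{eq:graph}, $(\partial_s-\Delta-\lambda_l)k_l=-e^{-\beta s}f_l+\cdots$, where
\[
f_l=\begin{cases}2c(\lambda_l-2)Y_4Y_l&\text{if }\beta=16,\\[2pt]
2c\big((\lambda_l-2)Y_4^2Y_l+\Dcal Y_l(\nabla Y_4,\nabla Y_4)\big)&\text{if }\beta=36.\end{cases}
\]
This is an even polynomial of degree at most $d$, with $d=l+4$ and $d=l+8$, respectively. None of the numbers $\lambda_l+\beta\in\{36,88,56,108\}$ equals $\lambda_j$ with $j$ even. So there is a unique even polynomial $\phi_l$ of degree at most $d$ with
\begin{equation}\label{eq:phi}
(\Delta+\lambda_l+\beta)\phi_l=f_l .
\end{equation}

By \eqref{eq:duhamel}, up to dots, $k_l$ is the sum of $Y_l+e^{-\beta s}\phi_l$ and harmonics of degrees $j>l$ multiplied by $e^{-(\lambda_j-\lambda_l)s}$. The exponents $\lambda_j-\lambda_l$ are $10,22,36,52,\dots$ for $l=4$, and $18,38,\dots$ for $l=8$. The coefficient of $e^{-\beta s}$ in \eqref{eq:det} is therefore
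\begin{equation}\label{eq:obstruction}
\{\psi,Y_4,Y_8\}+\{1,\phi_4+Y',Y_8\}+\{1,Y_4,\phi_8\}=0 .
\end{equation}
Here $Y'=0$ if $\beta=16$, and $Y'$ is a harmonic of degree $7$ if $\beta=36$. In the latter case $Y'=y^{-12}O(y^5)$, so it does not affect the type of $\phi_4$.

We normalize as in \eqref{eq:normalize}. As $\psi$ and $\phi_l$ are linear in $c$, we may also take $c=1$. The definition of type gives the rules
\begin{align*}
(a,E)_d\cdot(a',E')_{d'}&=(aa',\,aE'+a'E)_{d+d'},\\
\Delta(a,E)_d&=\big(-d(d+1)a,\ -2da-(d-1)(d-2)E\big)_d .
\end{align*}
In $\Dcal Y_l(\nabla Y_4,\nabla Y_4)$, the terms containing $\partial_xY_4$ contribute only multiples of $(q')^2$ to the coefficient $\varphi_1$, and so they do not affect the type. The remaining term is $(y\partial_yY_4)^2\,(y^2\partial_y^2+y\partial_y-1)Y_l$, whose type is
\[
\Big(16(l^2-1),\ \frac{16\,l(l-1)(l-3)}{2l-1}+\frac{64(l^2-1)}7\Big)_{l+8}.
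\]
These rules determine the type of $f_l$. The leading coefficient of $\phi_l$ is a multiple of that of $f_l$, so $\phi_l$ has a type as well, and \eqref{eq:phi} determines it. With the abbreviation $\Theta:=21(d-3)E-d(d-1)a$, the results are as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c|c|c}
\beta&l&d&f_l&\phi_l&\Theta(\phi_l)\\\hline
16&4&8&(36,\frac{288}7)&(-1,-\frac{88}{21})&-384\\
16&8&12&(140,\frac{464}3)&(-\frac{35}{17},-\frac{244}{51})&-\frac{10752}{17}\\
36&4&12&(516,\frac{2736}7)&(-\frac{129}{25},-\frac{2596}{525})&-\frac{6336}{25}\\
36&8&16&(2156,1984)&(-\frac{539}{41},-\frac{32048}{2091})&-\frac{717248}{697}
\end{array}
\]
Moreover, $\Theta(\psi)=0$ if $\beta=16$, and $\Theta(\psi)=64$ if $\beta=36$.

In terms of \eqref{eq:V} we have $\Theta=21V_3-V_2$. This vanishes on
\[
V(1)=(1,0,0),\qquad V(Y_4)=(-3,12,\tfrac47),\qquad V(Y_8)=(-7,56,\tfrac83).
\]
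Replacing $V_3$ by $\Theta$ in the determinants, we find that the lowest power of $y$ in \eqref{eq:obstruction} at $x=0$ gives
\[
-84\,\Theta(\psi)-56\,\Theta(\phi_4)+12\,\Theta(\phi_8)=0 .
\]
This is false for both values of $\beta$, because only the last term has the prime $17$ in its reduced denominator. Hence the exceptional pair does not occur.

\subsection{Rotational symmetry}
All $Y_a$ are therefore zonal about one axis. Let $K$ be the corresponding rotation field on $\S^2$, and put $v_a:=Kk_a$. Then $v=(v_a)\to0$. We claim that $v\equiv0$.

Since $K$ commutes with $\Dcal$, equation \eqref{eq:graph} gives
\[
\partial_sv_a=\gamma^{ij}(\Dcal v_a)_{ij}+(\lambda_{l_a}-2)v_a+(\mathcal L_K\gamma^{-1})^{ij}(\Dcal k_a)_{ij}.
\]
By \eqref{eq:rho}, $K\varrho$ and $K\zeta$ are linear in $v$ with coefficients $O(e^{-2s})$. So the last term is linear in $(v,\nabla v)$ with coefficients $O(e^{-2s})$. If $v\not\equiv0$, Lemma~\ref{lem:frequency} yields $e^{\mu s}v_a\to\Xi_a$ with $\mu>0$, where the $\Xi_a$ are not all zero. Each nonzero $\Xi_a$ is a harmonic of a degree $j_a>l_a$ with
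\begin{equation}\label{eq:rates}
j_a(j_a+1)-l_a(l_a+1)=\mu .
\end{equation}
It has mean zero on the orbits of $K$, and hence it is not zonal about our axis.

Choose $a$ with $\Xi_a\neq0$, and choose $b\neq a$. Apply $K$ to the first identity in \eqref{eq:det}, multiply by $e^{\mu s}$, and let $s\to\infty$. We obtain $\{1,\Xi_a,Y_b\}+\{1,Y_a,\Xi_b\}=0$. With $Q:=\Nsf Y_a/\Psf Y_a=\Nsf Y_b/\Psf Y_b=-yq'/q+O(y^3)$, this reads
\begin{equation}\label{eq:linearized}
\frac{\Nsf\Xi_a-Q\,\Psf\Xi_a}{\Psf Y_a}=\frac{\Nsf\Xi_b-Q\,\Psf\Xi_b}{\Psf Y_b}.
\end{equation}
For a harmonic $\Xi$ of degree $j\geq2$ with symbol $\pi$, \eqref{eq:PN} gives
\[
\Nsf\Xi-Q\,\Psf\Xi=(1-j)\,y^{-j}\Big(\pi'-j\frac{q'}q\pi+O(y^2)\Big).
\]
The leading coefficient vanishes identically only if $\pi$ is a multiple of $q^j$, that is, if $\Xi$ is zonal about our axis. So the left-hand side of \eqref{eq:linearized} has exact order $y^{l_a-j_a+1}$. It follows that $\Xi_b\neq0$ and that $j_a-l_a=j_b-l_b=:i>0$. Then \eqref{eq:rates} gives $i(2l_a+1+i)=i(2l_b+1+i)$, contradicting $l_a\neq l_b$.

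Thus $v\equiv0$, and by \eqref{eq:rho} the functions $\varrho$ and $\zeta$ are invariant under $K$. The slices near $T$ are therefore surfaces of revolution. This completes the proof of Theorem~\ref{thm:round}. \qed

\subsection{Loss of normal flatness that is invisible at every finite order}
Finally, we construct the spheres announced in the introduction. Take two disjoint small closed discs in $\S^2=\S^3\cap\R^3\subset\R^4$ whose centers are not antipodal. Perturb $\S^2$ by two smooth normal bumps whose supports are exactly these discs, the first inside $\R^3$ and the second inside $\S^3$. If the bumps are small, the resulting sphere $F$ is embedded and satisfies $|A|^2<\frac23|H|^2$.

Near each point, $F$ agrees with a closed hyperspherical surface, obtained by omitting one bump. Hence its normal bundle is flat. The time derivatives of the normal curvature at $t=0$ depend only on the germ of $F$, so they all vanish by Lemma~\ref{lem:classes}. In particular, $\Ccal\equiv0$.

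A three-dimensional sphere or plane containing an open part of $\S^2$ has an equation $a(|X|^2-1)+bX_4=0$. The first bump forces $a=0$ and the second forces $b=0$, so $F$ is not hyperspherical. A rotation field tangent to $F$ would be tangent to $\S^2$ and would preserve both discs, which is impossible. By Theorem~\ref{thm:round}, normal flatness is not preserved.

\begin{thebibliography}{99}

\bibitem{AgmonNirenberg67}
S.~Agmon and L.~Nirenberg,
\emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space},
Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{AndrewsBaker10}
B.~Andrews and C.~Baker,
\emph{Mean curvature flow of pinched submanifolds to spheres},
J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{Angenent90}
S.~B.~Angenent,
\emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

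\bibitem{BakerThesis}
C.~Baker,
\emph{The mean curvature flow of submanifolds of high codimension},
Ph.D. thesis, Australian National University, 2010, arXiv:1104.4409.

\bibitem{BakerNguyen17}
C.~Baker and H.~T.~Nguyen,
\emph{Codimension two surfaces pinched by normal curvature evolving by mean curvature flow},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1599--1610.

\bibitem{ColdingMinicozzi20}
T.~H.~Colding and W.~P.~Minicozzi II,
\emph{Complexity of parabolic systems},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 83--135.

\bibitem{Erbacher71}
J.~Erbacher,
\emph{Reduction of the codimension of an isometric immersion},
J. Differential Geom. \textbf{5} (1971), 333--340.

\bibitem{Friedman58}
A.~Friedman,
\emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations},
J. Math. Mech. \textbf{7} (1958), 43--59.

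\bibitem{Kunikawa26}
K.~Kunikawa,
\emph{Counterexamples to preservation of flat normal bundles under mean curvature flow},
preprint, arXiv:2609.34291 (2026).

\bibitem{LiuTerng09}
X.~Liu and C.-L.~Terng,
\emph{The mean curvature flow for isoparametric submanifolds},
Duke Math. J. \textbf{147} (2009), 157--179.

\bibitem{Sesum08}
N.~Sesum,
\emph{Rate of convergence of the mean curvature flow},
Comm. Pure Appl. Math. \textbf{61} (2008), 464--485.

\bibitem{SWX04}
K.~Smoczyk, G.~Wang and Y.~L.~Xin,
\emph{Mean curvature flow with flat normal bundles},
preprint, arXiv:math/0411010v1 (2004).

\bibitem{SWX06}
K.~Smoczyk, G.~Wang and Y.~L.~Xin,
\emph{Bernstein type theorems with flat normal bundle},
Calc. Var. Partial Differential Equations \textbf{26} (2006), 57--67.

\bibitem{Strehlke20}
N.~Strehlke,
\emph{A unique continuation property for the level set equation},
Int. Math. Res. Not. IMRN (2020), no.~16, 4843--4851.

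\bibitem{Wang04}
M.-T.~Wang,
\emph{Stability and curvature estimates for minimal graphs with flat normal bundles},
preprint, arXiv:math/0411169v2 (2004).

\bibitem{Xin05}
Y.~L.~Xin,
\emph{Bernstein type theorems without graphic condition},
Asian J. Math. \textbf{9} (2005), 31--44.

\end{thebibliography}
\end{document}
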